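\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\dd}{\boldsymbol d}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lac}{\lambda_{\mathsf c}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\mathsf{Var}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

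\keywords{topological data analysis, multiparameter persistence, functional central limit theorem, symmetrization, continuum percolation}
\subjclass[2010]{60F17; 60D05; 60G55; 55U10}

\begin{document}

\title[Asymptotic normality of multiparameter persistent Betti numbers]{A short proof of the functional asymptotic normality of multiparameter persistent Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiparameter persistent Betti numbers describe the topology of a point cloud as several parameters, such as scale, mark and covering depth, vary together. Botnan and Hirsch proved a functional central limit theorem for these numbers when the cloud is a subcritical, independently marked Poisson process. Their proof relies on cumulant expansions and on regularity estimates for marks and \v Cech filtration times.

We give a short proof that needs none of these. Resampling the process in a few small steps attaches independent random signs to percolation clusters, and the textbook chaining bound for random signs then gives tightness. The result is also stronger: the mark distribution is arbitrary, and the convergence holds in the uniform norm.
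\end{abstract}

\maketitle

\section{Introduction}

Topological data analysis summarizes a point cloud by the homology of complexes built on it. A single scale parameter is often too little, because the points may carry measurements and some of them may be outliers. The marked \v Cech bifiltration accounts for measurements, and the multicover bifiltration \cite{osang} for outliers. With several parameters there is in general no barcode, but one can still record the ranks of the maps between homology groups \cite{carlsson}. These ranks are the \emph{persistent Betti numbers}, and together they form the \emph{rank invariant}.

Statistical tests require the fluctuations of these numbers under a null model. At fixed parameter values, central limit theorems (CLTs) for Poisson input are due to Yogeshwaran, Subag and Adler \cite{ysa} for Betti numbers, and to Hiraoka, Shirai and Trinh \cite{shirai} for persistent Betti numbers; see \cite{polonik,tada} for extensions. Statistics such as the total persistence involve all parameter values at once and call for a functional CLT. For one filtration parameter, such results appear in \cite{svane,krebs}. The main theorem of Botnan and Hirsch \cite[Theorem 3.5]{bh} is a functional CLT for a model containing both bifiltrations above. It assumes subcritical percolation and a $5/8$-H\"older mark distribution function.

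The hard part of that theorem is tightness. Following \cite{krebs}, Botnan and Hirsch verify the criterion of Bickel and Wichura \cite{bickel} for fourth moments of block increments. This takes a reduction to an $n$-dependent grid \cite{davydov}, a martingale decomposition, covariance decay for products of martingale differences, a cumulant expansion, and a geometric estimate for the joint law of two \v Cech filtration times \cite[Proposition 6]{krebs}. Fourth moments with an $n$-dependent cutoff are also the route to tightness in the recent work \cite{laguerre} on tessellations.

We replace these steps by a symmetrization inequality. As already used in \cite{bh}, the rank invariant is a sum over percolation clusters. Resample a fraction of the points so small that the old and new configurations together are still subcritical. The two configurations can then be exchanged independently in each cluster of their union. Hence the difference of their rank invariants is distributed exactly as a sum with independent random signs. A fixed number of such steps leads to an independent copy of the process. Since each cluster contributes a step function with polynomially many jump positions, the signed sum is controlled by Dudley's bound. The argument treats radius, mark and covering depth alike, and it uses nothing about the laws of marks or filtration times. The same inequality also yields the Gaussian marginals, so we quote no limit theorem from stochastic geometry.

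The ingredients have well-known origins. Exchanging two configurations on clusters is familiar from disagreement percolation \cite{berg} and cluster swapping \cite{sheffield}, and adding a sparse independent process is the sprinkling of percolation theory \cite{accfr}. Symmetrization followed by conditional chaining is the classical method for empirical processes \cite{pollard,vdvw}. For the marginals we use Trinh's approximation by independent cubes \cite[Section 3.1]{trinh}, with our inequality in place of the Poincar\'e inequality. Our contribution is to combine small resampling steps with swapping (Lemma \ref{sym_lem}), which makes the classical method applicable to the rank invariant.

Section \ref{mod_sec} defines the model, Section \ref{res_sec} states the results, and Section \ref{conc_sec} discusses their scope. The proofs occupy Sections \ref{prel_sec}--\ref{fclt_sec}.

\section{Model}
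\label{mod_sec}

Fix integers $d,K\ge1$ and $q\ge0$, and reals $T,T'>0$. Let $X$ be a homogeneous Poisson process on $\R^d$ with intensity $\la>0$ and iid marks in $[0,T']$. A \emph{configuration} $\vp$ is a finite set of marked points with distinct locations, and $|\vp|$ is its cardinality. Distances, translations and intersections with subsets of $\R^d$ refer to the locations. We write $B_r(x)$ for the closed Euclidean ball. The \emph{\v Cech filtration time} of a nonempty configuration $\psi$ is
\[
r(\psi):=\min\Big\{r\ge0\colon \bigcap_{x\in\psi}B_r(x)\ne\varnothing\Big\}.
\]

We work with the combined model of \cite[Example 2.3]{bh}. Its index set is
\[
\cS:=[0,T]\times[0,T']\times\{1,\dots,K\},
\]
ordered coordinatewise, with the order of the last coordinate reversed. (In \cite{bh} the three bounds are taken equal.) The simplices of the complex $\K_{(r_1,r_2,k)}(\vp)$ are the families $\{\psi_0,\dots,\psi_p\}$, $p\ge0$, of $k$-element subsets of $\vp$ whose union has filtration time at most $r_1$ and all marks at most $r_2$. For $(r_1,r_2,k)\le(r_1',r_2',k')$, the simplicial map between the two complexes sends a $k$-element set to its $k'$ lexicographically smallest points. The slice $k=1$ is the marked \v Cech bifiltration, and the slice $r_2=T'$ is the multicover bifiltration.

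We regard $\cI:=\{(\bb,\dd)\in\cS^2\colon\bb\le\dd\}$ as a subset of $\R^6$. For $t=(\bb,\dd)\in\cI$, the persistent Betti number is
\[
\beta^t(\vp):=\operatorname{rank}\big(H_q(\K_{\bb}(\vp))\to H_q(\K_{\dd}(\vp))\big),
\]
with coefficients in $\Z/2$. For integers $n\ge1$, put $W_n:=[0,n)^d$ and
\[
Z_n(t):=n^{-d/2}\big(\beta^t(X\cap W_n)-\E[\beta^t(X\cap W_n)]\big).
\]

Finally, the \emph{clusters} of a point set are the components of the graph joining points at distance at most $2T$. They correspond to the components of the union of the balls $B_T(x)$. Let $\lac\in(0,\infty]$ be the supremum of the intensities at which all Poisson clusters are almost surely finite. The process $X$ is \emph{subcritical} if $\la<\lac$.

\section{Main results}
\label{res_sec}

\subsection{Scalar asymptotic normality}
We first record the convergence of the marginals. Their asymptotic normality is known at every intensity \cite[Theorem 3.3]{bh}. We prove the case that we need, so that the argument does not depend on that result.

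\begin{theorem}[Asymptotic normality of the marginals]
\label{scal_thm}
Let $\la<\lac$ and $t^1,\dots,t^m\in\cI$. As $n\to\infty$, the vector $(Z_n(t^1),\dots,Z_n(t^m))$ converges in distribution to a centered normal vector.
\end{theorem}

\subsection{Functional asymptotic normality}
Let $\ell^\infty(\cI)$ be the space of bounded functions on $\cI$ with the uniform norm. Weak convergence in this space has its usual meaning \cite[Chapter 18]{vdv}. To obtain a process on all of $\cS^2$, set $Z_n(\bb,\dd):=Z_n(\bb,\bb\vee\dd)$, as in \cite[Section 8]{bh}. The set $\cS^2$ consists of $K^2$ four-dimensional boxes, and $D(\cS^2)$ denotes the product of their Skorokhod spaces \cite{bickel}.

\begin{theorem}[Functional asymptotic normality]
\label{main_thm}
Let $\la<\lac$ and let the mark distribution be arbitrary. Then there is a tight centered Gaussian process $\mathcal Z$ such that, as $n\to\infty$,
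\[
Z_n\Rightarrow\mathcal Z\qquad\text{in }\ell^\infty(\cI).
\]
The extended processes also converge in the Skorokhod space $D(\cS^2)$.
\end{theorem}

The last assertion, for $q\le d$ and a $5/8$-H\"older mark distribution function, is \cite[Theorem 3.5]{bh}.

\begin{remark}[The percolation hypothesis]
The sentence preceding \cite[Theorem 3.5]{bh} describes subcriticality as the absence of infinite chains with steps at most $T$. That step length fits balls of diameter $T$; for balls of radius $T$ it is $2T$. The hypothesis is used in the proof of \cite[Lemma 9.3]{bh}, in the form that the components of $\bigcup_{x\in X}B_T(x)$ have finite moments and exponential tails. By \cite[Theorem 3.1]{ziesche}, this holds exactly when $\la<\lac$. We therefore give the word its standard meaning, and claim nothing for $\la\ge\lac$.
\end{remark}

\section{Conclusion and perspective}
\label{conc_sec}

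Topology enters the proof only through the three elementary properties in Lemma \ref{prop_lem}, and the number of parameters affects only constants. The argument therefore applies equally to Vietoris--Rips complexes and to vector-valued marks. Subcriticality, on the other hand, is essential to the method: an infinite cluster would receive a single sign, and no cancellation would occur within it.

\section{Demonstration of asymptotic results}
\label{prel_sec}

We use basic properties of Poisson processes \cite{last}, the classical CLT, the mean ergodic theorem, and the following three standard results. By \emph{signs} we mean independent random variables that are uniform on $\{-1,1\}$.

\begin{itemize}
\item[(A)] \emph{Cluster sizes} \cite[Theorem 3.1]{ziesche}. Add the origin to a Poisson process of intensity less than $\lac$. The number of points in its cluster has an exponential tail.

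\item[(B)] \emph{Dudley's bound} \cite[Lemma 2.2.7 and Corollary 2.2.8]{vdvw}. Let $\rho$ be a semimetric on a countable set, and let $P(u)$ be the largest number of points at pairwise distances greater than $u$. Let $S(t)=\sum_i\e_i v_i(t)$ be a finite sum with signs $\e_i$ and deterministic coefficients satisfying $\sum_i(v_i(s)-v_i(t))^2\le\rho(s,t)^2$. Then, for a universal constant $c_0$ and all $\eta\ge0$,
\[
\E\Big[\sup_{\rho(s,t)\le\eta}|S(s)-S(t)|\Big]\le c_0\int_0^\eta\sqrt{\log P(u)}\,\mathrm du.
\]

\item[(C)] \emph{Weak convergence} \cite[Theorem 18.14]{vdv}. Let $Z_n$ be processes with bounded paths on $\cI$ whose finite-dimensional distributions converge. Suppose that
\[
\limsup_{n\to\infty}\E\Big[\sup_{s\sim t}|Z_n(s)-Z_n(t)|\Big]
\]
can be made arbitrarily small by choosing a finite partition of $\cI$, where $s\sim t$ means that $s$ and $t$ lie in the same cell. Then $Z_n$ converges weakly in $\ell^\infty(\cI)$ to a tight limit.
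\end{itemize}

A measurable real function $F$ on configurations is \emph{additive} if $F(\varnothing)=0$ and $F(\vp\cup\vp')=F(\vp)+F(\vp')$ whenever $\vp$ and $\vp'$ are at distance greater than $2T$. Put $a:=(q+2)K$. Let $R(\vp)$ be the set consisting of the integers $1,\dots,K$, the marks of $\vp$, and the times $r(\psi)$ for $\psi\subseteq\vp$ with $1\le|\psi|\le a$. Then
\begin{equation}
\label{R_eq}
|R(\vp)|\le K+2|\vp|^a.
\end{equation}
For $s,t\in\cI$ and $j\le6$, let $J_j(s,t)$ be the interval $(s_j\wedge t_j,\,s_j\vee t_j]$.

\begin{lemma}[Properties of the rank invariant]
\label{prop_lem}
Let $s,t\in\cI$ and let $\vp$ be a configuration.
\begin{enumerate}
\item[(i)] The function $\beta^t$ is translation invariant and additive.
\item[(ii)] $0\le\beta^t(\vp)\le|\vp|^a$.
\item[(iii)] If no $J_j(s,t)$ meets $R(\vp)$, then $\beta^s(\vp')=\beta^t(\vp')$ for all $\vp'\subseteq\vp$.
\end{enumerate}
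\end{lemma}

\begin{proof}
(i) The construction commutes with translations. The points involved in a simplex are within distance $2T$ of each other. So for two configurations at distance greater than $2T$, each complex of their union is the disjoint union of their complexes, and the simplicial maps respect this splitting.

(ii) The rank is at most the number of $q$-simplices, which is at most $|\vp|^{(q+1)K}$.

(iii) For $v\in R(\vp)$, the inequalities $v\le s_j$ and $v\le t_j$ are equivalent. In particular, $s$ and $t$ have the same covering depths. A simplex of dimension at most $q+1$ involves at most $a$ points. Hence $s$ and $t$ give the same two $(q+1)$-skeleta on $\vp'$ and the same map between them. These determine the map on $H_q$.
\end{proof}

We now set up the resampling. Fix an integer $\ell\ge1$ with $\la^+:=(1+1/\ell)\la<\lac$. Let $Y_1,\dots,Y_{2\ell}$ be independent Poisson processes of intensity $\la/\ell$, marked in the same way as $X$, and put
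\[
X^{(j)}:=Y_{j+1}\cup\dots\cup Y_{j+\ell},\qquad 0\le j\le\ell.
\]
We may take $X=X^{(0)}$, and then $X^{(\ell)}$ is an independent copy of $X$. The union
\[
X^+:=X^{(0)}\cup X^{(1)}=Y_1\cup\dots\cup Y_{\ell+1}
\]
is a Poisson process of subcritical intensity $\la^+$. Let $C_x$ be the cluster of $x$ in $X^+$, taken in all of $\R^d$. By the Mecke formula and (A), there is a random variable $N$ with finite moments of all orders such that, for every Borel set $A\subseteq\R^d$ and every function $h\ge0$,
\begin{equation}
\label{mecke_eq}
\E\Big[\sum_{x\in X^+\cap A}h(|C_x|)\Big]=\la^+\operatorname{vol}(A)\,\E[h(N)].
\end{equation}
Let $\cC_n$ be the finite family of clusters of $X^+$ that meet $W_n$. Given $Y_1,\dots,Y_{2\ell}$, attach signs $\e_C$ to these clusters. For an additive $F$ and $C\in\cC_n$, put
\[
\Delta_CF:=F(X^{(0)}\cap W_n\cap C)-F(X^{(1)}\cap W_n\cap C).
\]

\begin{lemma}[Symmetrization over clusters]
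\label{sym_lem}
Let $p\ge1$, and let $\cF$ be a countable family of additive functions $F$ for which $F(X\cap W_n)$ is integrable. Then
\[
\E\Big[\sup_{F\in\cF}\big|F(X\cap W_n)-\E[F(X\cap W_n)]\big|^p\Big]
\le\ell^p\,\E\Big[\sup_{F\in\cF}\Big|\sum_{C\in\cC_n}\e_C\Delta_CF\Big|^p\Big].
\]
\end{lemma}

\begin{proof}
Write $F_j:=F(X^{(j)}\cap W_n)$. The process $X^{(\ell)}$ is an independent copy of $X^{(0)}$, and the pairs $(X^{(j)},X^{(j+1)})$ all have the same law. Jensen's inequality and then the triangle inequality in $L^p$ give
\[
\E\Big[\sup_F|F_0-\E[F_0]|^p\Big]\le\E\Big[\sup_F|F_0-F_\ell|^p\Big]\le\ell^p\,\E\Big[\sup_F|F_0-F_1|^p\Big].
\]
By additivity, $F_0-F_1=\sum_{C\in\cC_n}\Delta_CF$.

Label each point of $X^+$ by the index $i$ of the process $Y_i$ containing it. Given $X^+$ and the signs, the labels are iid and uniform on $\{1,\dots,\ell+1\}$. Their law is therefore unchanged if we exchange the labels $1$ and $\ell+1$ in every cluster $C$ with $\e_C=-1$. In such a cluster, this exchanges $X^{(0)}\cap C$ and $X^{(1)}\cap C$. Thus it turns $\sum_C\Delta_CF$ into $\sum_C\e_C\Delta_CF$, simultaneously for all $F$. The two sums have the same law as processes indexed by $\cF$, and the claim follows.
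\end{proof}

\section{Proof of Theorem \ref{scal_thm}}
\label{scal_sec}

We cut the window into independent cubes and bound the error with Lemma \ref{sym_lem}.

\begin{proof}[Proof of Theorem \ref{scal_thm}]
By the Cram\'er--Wold device, it suffices to treat $f=\sum_i\alpha_i\beta^{t^i}$ with $\sum_i|\alpha_i|\le1$. Fix an integer $L\ge1$. Let $\cQ$ be the family of cubes $Lz+W_L$, $z\in\Z^d$, contained in $W_n$, and put
\[
g(\vp):=f(\vp)-\sum_{Q\in\cQ}f(\vp\cap Q).
\]
By Lemma \ref{prop_lem}, $g$ is additive and $|g(\vp)|\le2|\vp|^a$. Thus $|\Delta_Cg|\le4|C|^a$. Moreover, $\Delta_Cg=0$ if $C$ lies in a single cube of $\cQ$.

Let $A_n$ be the set of $x\in W_n$ for which no cube of $\cQ$ contains $B_{\sqrt L}(x)$. It satisfies $\limsup_n n^{-d}\operatorname{vol}(A_n)\le2d/\sqrt L$. Since $C_x\subseteq B_{2T|C_x|}(x)$, Lemma \ref{sym_lem} with $p=2$ and $\cF=\{g\}$ gives
\begin{align*}
\Var\big(g(X\cap W_n)\big)&\le\ell^2\,\E\Big[\sum_{C\in\cC_n}(\Delta_Cg)^2\Big]\\
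&\le16\ell^2\,\E\Big[\sum_{x\in X^+\cap W_n}|C_x|^{2a}\,\one\{x\in A_n\text{ or }2T|C_x|>\sqrt L\}\Big].
\end{align*}
By \eqref{mecke_eq},
\begin{equation}
\label{cut_eq}
\limsup_{n\to\infty}n^{-d}\,\Var\big(g(X\cap W_n)\big)\le16\ell^2\la^+\,\E\Big[N^{2a}\Big(\frac{2d}{\sqrt L}+\one\{2TN>\sqrt L\}\Big)\Big]=:\gamma_L^2,
\end{equation}
and $\gamma_L\to0$ as $L\to\infty$.

Let $U_n$ and $U_{n,L}$ denote $f(X\cap W_n)$ and $\sum_{Q\in\cQ}f(X\cap Q)$, each centered and divided by $n^{d/2}$. Put $\sigma_n^2:=\Var(U_n)$. The $\lfloor n/L\rfloor^d$ variables $f(X\cap Q)$ are iid with variance $L^d\sigma_L^2<\infty$. So, as $n\to\infty$, we have $\Var(U_{n,L})\to\sigma_L^2$ and $U_{n,L}\Rightarrow\mathcal N(0,\sigma_L^2)$. By \eqref{cut_eq}, $\limsup_n\|U_n-U_{n,L}\|_{L^2}\le\gamma_L$. Therefore, for $\theta\in\R$,
\[
\limsup_{n\to\infty}|\sigma_n-\sigma_L|\le\gamma_L
\qquad\text{and}\qquad
\limsup_{n\to\infty}\big|\E[e^{\mathrm i\theta U_n}]-e^{-\theta^2\sigma_L^2/2}\big|\le|\theta|\gamma_L.
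\]
The first bound shows that $\sigma_n$ has a finite limit $\sigma$. Letting $L\to\infty$ in the second gives $U_n\Rightarrow\mathcal N(0,\sigma^2)$.
\end{proof}

\section{Proof of Theorem \ref{main_thm}}
\label{fclt_sec}

In view of (C), it remains to control the oscillation of $Z_n$.

\begin{proposition}[Oscillation bound]
\label{osc_prop}
There is a constant $c<\infty$ such that, for every $\delta>0$, some finite partition of $\cI$ satisfies
\[
\limsup_{n\to\infty}\E\Big[\sup_{s\sim t}|Z_n(s)-Z_n(t)|\Big]\le c\,\delta^{1/4}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main_thm}]
The paths of $Z_n$ are bounded by Lemma \ref{prop_lem}(ii). Theorem \ref{scal_thm}, Proposition \ref{osc_prop} and (C) give convergence in $\ell^\infty(\cI)$ to a tight limit with centered normal marginals.

The extension from $\cI$ to $\cS^2$ is linear and preserves the uniform norm. By Lemma \ref{prop_lem}(iii), the extended rank invariant of a configuration is a right-continuous step function on a finite rectangular grid. By dominated convergence, its expectation is right-continuous and has limits along all orthants. Hence the extended $Z_n$ lie in $D(\cS^2)$. This space is uniformly closed, so it also carries the limit. Its Skorokhod topology is weaker than the uniform one, which gives the last assertion.
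\end{proof}

\subsection{Proof of Proposition \ref{osc_prop}}
We choose the partition so that each of its intervals contains only a small share of the possible jump positions.

\begin{proof}[Proof of Proposition \ref{osc_prop}]
\textbf{The partition.} For Borel sets $J\subseteq\R$, put
\[
\nu_n(J):=\frac4{n^d}\sum_{x\in X^+\cap W_n}|C_x|^{2a}\,|R(C_x)\cap J|,\qquad\nu(J):=\E[\nu_1(J)].
\]
The measure $\nu$ is finite by \eqref{R_eq} and \eqref{mecke_eq}. The variable $\nu_n(J)$ is the average of $n^d$ lattice translates of $\nu_1(J)$, and $X^+$ is ergodic under lattice shifts. So $\nu_n(J)\to\nu(J)$ in $L^1$ by the mean ergodic theorem.

Using quantiles of $\nu$, choose $0=u_0<\dots<u_m$ with $u_m>\max\{T,T',K\}$ such that each \emph{open} interval $(u_{i-1},u_i)$ has $\nu$-measure at most $\delta$. Atoms are no obstacle, since those of mass greater than $\delta$ are among the endpoints. Partition $\cI$ by the sixfold products of the intervals $[u_{i-1},u_i)$. If $s\sim t$, then each $J_j(s,t)$ lies in one of the open intervals. The variables $V_n:=\nu_n(\R)$ and $M_n:=\max_{i\le m}\nu_n((u_{i-1},u_i))$ satisfy
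\begin{equation}
\label{VM_eq}
\E[V_n]=\nu(\R)\qquad\text{and}\qquad\limsup_{n\to\infty}\E[M_n]\le\delta.
\end{equation}

\smallskip
\noindent\textbf{Symmetrization.} Round the radii and mark levels of $t\in\cI$ up to multiples of $2^{-h}$, capping them at $T$ and $T'$, respectively. The result lies in $\cI$, and for large $h$ in the cell of $t$. The values of $Z_n$ at these points tend to $Z_n(t)$, by Lemma \ref{prop_lem}(ii), (iii) and dominated convergence. We may thus restrict all suprema to a fixed countable subset of $\cI$. Lemma \ref{sym_lem}, applied with $p=1$ to the functions $\beta^s-\beta^t$ with $s\sim t$, gives
\begin{equation}
\label{sym_eq}
\E\Big[\sup_{s\sim t}|Z_n(s)-Z_n(t)|\Big]\le\ell\,\E\Big[\sup_{s\sim t}|S_n(s)-S_n(t)|\Big],
\end{equation}
where $S_n(t):=n^{-d/2}\sum_{C\in\cC_n}\e_C\Delta_C\beta^t$.

\smallskip
\noindent\textbf{Chaining.} Condition on $Y_1,\dots,Y_{2\ell}$, so that only the signs are random. By Lemma \ref{prop_lem}, the difference $|\Delta_C\beta^s-\Delta_C\beta^t|$ is at most $2|C|^a$, and it vanishes unless some $J_j(s,t)$ meets $R(C)$. Every $C\in\cC_n$ equals $C_x$ for some $x\in X^+\cap W_n$. With $G_n(v):=\nu_n([0,v])$, we obtain
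\[
\frac1{n^d}\sum_{C\in\cC_n}(\Delta_C\beta^s-\Delta_C\beta^t)^2\le\sum_{j\le6}\nu_n(J_j(s,t))=\sum_{j\le6}|G_n(s_j)-G_n(t_j)|=:\rho(s,t)^2.
\]
Here $\rho$ is a semimetric, and $s\sim t$ implies $\rho(s,t)^2\le6M_n$.

The map $t\mapsto(G_n(t_j))_{j\le6}$ takes values in $[0,V_n]^6$. Indices mapped into one cube of side $u^2/6$ are within $\rho$-distance $u$. Hence $P(u)\le(1+6V_n/u^2)^6$. Since $\log(1+x)\le\sqrt x$ for $x\ge0$, it follows that $\log P(u)\le6\sqrt{6V_n}/u$. Now (B) yields
\[
\E\Big[\sup_{s\sim t}|S_n(s)-S_n(t)|\;\Big|\;Y_1,\dots,Y_{2\ell}\Big]
\le c_0\int_0^{\sqrt{6M_n}}\Big(\frac{6\sqrt{6V_n}}u\Big)^{1/2}\mathrm du=12c_0(V_nM_n)^{1/4}.
\]
By H\"older's inequality, $\E[(V_nM_n)^{1/4}]\le(\E[V_n]\,\E[M_n])^{1/4}$. Together with \eqref{VM_eq} and \eqref{sym_eq}, this proves the proposition with $c=12c_0\ell\,\nu(\R)^{1/4}$.
\end{proof}

\end{document}
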